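\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\pos}{\mathsf{pos}}
\newcommand{\tr}[2]{\xrightarrow{#1\,\mid\,#2}}

\title{Linear Bounds for Choice Coordination}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the choice coordination problem, $n$ asynchronous processes must mark exactly
one of $k$ shared cells, although they have no common names for the cells and
any of them may stop. The cells support atomic read-modify-write operations, and
the cost of a protocol is the number of symbols that a cell has to hold. For two
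cells, Rabin proved in 1982 that $n+2$ symbols are sufficient for a
deterministic solution and that $\frac12 n^{1/3}$ are necessary. We study this
gap in two settings, according to whether the processes share one randomised
program or run distinct programs.

For identical processes that never err and terminate with probability one, we
prove that $\lfloor n/k\rfloor+2$ symbols are necessary and that $n+1$ are
sufficient. For distinct processes that each write at most $T$ times, we prove
that $\Omega\bigl(n/(kT^2\log(kT))\bigr)$ symbols are necessary. With two cells,
the optimal alphabet therefore has size $\Theta(n)$ in the first setting, and
also in the second for every constant $T\geq2$. The case of distinct processes
with no bound on the number of writes remains open, and we show that the kind of
executions used in our proofs cannot settle it.
\end{abstract}

\section*{Introduction}

\emph{Symmetry breaking} is a basic task of concurrent computing: starting from
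a situation in which several alternatives look alike, a set of processes has to
single one out. The \emph{choice coordination problem}, introduced by
Rabin~\cite{Rab82}, isolates the case in which the symmetry lies in the memory.
There are $k$ shared \emph{cells}, one for each alternative, and they initially
hold the same symbol. Each of the $n$ processes numbers the cells in its own way.
In one atomic step, a process inspects a cell and may replace its content. The
processes run at arbitrary speeds, and all but one of them may stop. Eventually,
exactly one cell must receive a special \emph{mark}. The question is how large
the \emph{alphabet} of the cells has to be.

The difficulty is already visible with two cells. A process that finds both
cells blank may decide to claim the one it calls first. Before it does so,
another process may make the same decision about the other cell. If both write
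the same symbol, the memory is symmetric again and nothing has been gained.
Processes with distinct identifiers can avoid such a tie by writing their
identifiers, at the price of one symbol per process. Identical processes can
toss coins and keep trying, but they then need a way to tell the current attempt
from an old one whose writes are still pending.

For two cells, Rabin gave a deterministic solution with $n+2$ symbols, and proved
that every deterministic solution needs at least $\frac12n^{1/3}$ symbols. He
also gave a randomised protocol over a fixed alphabet, which fails to terminate
with a very small probability. A version with unbounded timestamps terminates
with probability one~\cite{MR95}. We know of no published improvement of the
cube-root bound. In particular, it has not been known whether a sublinear
alphabet can suffice, either for a constant-time deterministic protocol or for
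identical processes that terminate with probability one. We answer both
questions in the negative.

\subsubsection*{Contributions}
We first consider \emph{identical} processes. They may toss coins and use
unbounded local memory. We require that two cells are never marked, and that one
cell is marked with probability one. We show that $\lfloor n/k\rfloor+2$ symbols
are then necessary, and we give a protocol with $n+1$ symbols. For two cells this
determines the optimal alphabet up to a factor of two. It also shows that the
failure probability in Rabin's fixed-alphabet protocol cannot be brought to zero.
The lower bound is a short induction in which every additional group of $k$
processes makes one more symbol appear.

We then turn to \emph{distinct} processes, which may run unrelated programs. If
no process writes more than $T$ times, we show that
$\Omega\bigl(n/(kT^2\log(kT))\bigr)$ symbols are necessary. Rabin's protocol has
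$T=2$, so it is optimal up to a constant factor among protocols with a bounded
number of writes. For $T=n^{o(1)}$ and fixed $k$, the bound is $n^{1-o(1)}$. The
obstacle here is that two processes which make the same write once need not do so
again, so the groups that keep the memory symmetric have to be formed anew all the
time. We first plan an execution in an abstract system with a single cell,
ignoring how the processes number the cells. We then use the Lov\'asz Local Lemma
to choose numberings under which the plan can be carried out.

We do not settle the case of distinct processes with arbitrarily many writes.
Both of our lower bounds use executions in which all cells are written at the
same pace, and we prove that such executions are insufficient for that case.
Table~\ref{tbl:results} collects the bounds.

\begin{table}[ht]
\centering
\begin{tabular}{cccc}
 & Identical programs & At most $T$ writes & Deterministic,\\
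 & (randomised) & ($T\geq 2$) & unrestricted\\
\toprule
Lower & $\lfloor n/2\rfloor+2$ & $\Omega\bigl(n/(T^2\log T)\bigr)$ & $\frac12n^{1/3}$\\
bound & (Thm.~\ref{thm:teams}) & (Thm.~\ref{thm:writes}) & (\cite{Rab82})\\[2mm]
Upper & $n+1$ & $O(n)$ & $O(n)$\\
bound & (Thm.~\ref{thm:upper}) & (\cite{Rab82}, Ex.~\ref{exa:rabin}) & (\cite{Rab82})
\end{tabular}
\caption{Number of symbols needed for choice coordination with $n$ processes and
two cells. Theorems~\ref{thm:teams}, \ref{thm:upper} and~\ref{thm:writes} are
proved for any number of cells.}\label{tbl:results}
\end{table}

\subsubsection*{Related Work}
Bar-Noy, Ben-Or and Dolev~\cite{BBD89} study choice coordination when at most $t$
processes fail, and give solutions with $O(t^2)$ symbols. Greenberg, Taubenfeld
and Wang~\cite{GTW92} characterise when the problem with $k$ alternatives has a
deterministic solution, and prove space bounds for it. Memories whose cells have
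no common names have since been studied as \emph{anonymous shared
memory}~\cite{Tau17}.

Running identical processes in lock-step is a classical way of preserving
symmetry~\cite{Ang80}, and the idea of pairing distinct processes that happen to
make the same write goes back to Rabin's lower bound. Holding back a process just
before a write is the covering technique of Burns and Lynch~\cite{BL93}. The weak
termination condition under which our lower bounds hold is that of Fich, Herlihy
and Shavit~\cite{FHS98}. Their $\Omega(\sqrt n)$ bound on the number of read-write
registers needed for consensus was made linear by Gelashvili~\cite{Gel15} for
identical processes and by Zhu~\cite{Zhu16} in general. As in Zhu's proof, our
induction starts from an arbitrary configuration, so that the same processes can
be used repeatedly. Those proofs count registers and rely on a write erasing
earlier information, which a read-modify-write step does not do. Finally, our
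protocol for identical processes is a race between counters, in the spirit
of~\cite{AH90}.

\section{Programs and Executions}

Throughout the paper there are $n\geq1$ processes and $k\geq2$ cells, and the
cells are indexed by $\Z_k$. The alphabet $\Sigma$ has $m$ symbols. It contains
the \emph{initial symbol} $0$ and a different symbol $\star$, the \emph{mark}. We
write $\Sigma_\circ=\Sigma\setminus\{\star\}$.

\subsection{Programs and Namings}

\begin{defi}
A \emph{program} is a tuple $P=(Q,q_0,\pos,\delta)$, where:
\begin{itemize}
\item $Q$ is a countable set of \emph{local states}, and $q_0\in Q$ is initial;
\item $\pos:Q\to\Z_k$ gives the private name of the cell to be accessed next;
\item $\delta$ maps each pair $(q,a)\in Q\times\Sigma_\circ$ to a probability
distribution over $Q\times\Sigma$.
\end{itemize}
A \emph{protocol} is a tuple $(P_1,\dots,P_n)$ of programs, one for each process.
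\end{defi}

We write $q\tr{a}{b}q'$ when $(q',b)$ has positive probability under
$\delta(q,a)$. Such a \emph{transition} finds $a$ and leaves $b$. It is a
\emph{read} if $a=b$ and a \emph{write} otherwise. A program is
\emph{deterministic} if each $\delta(q,a)$ has a single outcome.

A \emph{naming} assigns to each process $i$ a bijection $\nu_i$ of $\Z_k$, which
sends its private names to actual cells. The processes do not know the naming.
Our lower bounds only use \emph{rotations}, that is, bijections
$\nu_i(j)=j+\rho_i$ with $\rho_i\in\Z_k$.

\subsection{Configurations and Executions}

Fix a protocol and a naming. A \emph{configuration} gives the content of every
cell and the local state of every process. Initially, all cells hold $0$ and all
processes are in their initial states. In a \emph{step}, a process $i$ in state
$q$ accesses the cell $\nu_i(\pos(q))$. If this cell holds $a\neq\star$, the
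process draws $(q',b)$ from $\delta(q,a)$, stores $b$ in the cell and moves to
$q'$, all atomically. A process halts when it finds or writes $\star$. In
particular, a cell that is \emph{marked}, meaning that it holds $\star$, stays
marked.

An \emph{execution} is a sequence of steps whose outcomes have positive
probability. It is \emph{solo} if a single process takes all the steps. A
configuration is \emph{reachable} if some execution leads to it from the initial
one. It is \emph{unmarked} if no cell is marked, and \emph{uniform with value
$v$} if all cells hold $v$.

A \emph{scheduler} chooses the process that moves next, as a function of the
execution so far. It knows all past random outcomes, but not the outcome of the
coming step. It need not be fair.

\section{The Choice Coordination Problem}

\subsection{Safety and Termination}

\begin{defi}
A protocol is \emph{safe} if, under every naming, no reachable configuration has
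two marked cells. It is \emph{terminating} if, under every naming and every
scheduler, some cell is eventually marked with probability one. A
\emph{solution} is a safe and terminating protocol.
\end{defi}

For deterministic protocols, termination says that every infinite schedule marks
a cell. We do not ask that the other processes then find the mark, since they can
do so by reading all cells from time to time.

Our lower bounds need less than termination. Following~\cite{FHS98}, we call a
protocol \emph{solo-terminating} if, under every naming and from every reachable
unmarked configuration, every process has a finite solo execution that marks a
cell.

\begin{lem}\label{lem:solo}
Every terminating protocol is solo-terminating.
\end{lem}
\begin{proof}
Let $\alpha$ be an execution leading to an unmarked configuration, and let $i$ be
a process. Take a scheduler that follows $\alpha$ and afterwards only runs $i$.
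The prefix $\alpha$ occurs with positive probability, and conditionally on it a
cell is marked with probability one. So some finite solo continuation marks a
cell.
\end{proof}

\subsection{Write Complexity}

A protocol has \emph{write complexity at most $T$} if, under every naming, no
process performs more than $T$ writes in any execution, counting up to and
including the first mark. Reads are not counted. By K\"onig's lemma, every
deterministic solution has finite write complexity.

\begin{exa}\label{exa:rabin}
The following solution for $k=2$ is essentially Rabin's. Its alphabet is
$\{0,1,\dots,n,\star\}$. Unless it halts on finding the mark, process $i$ does the
following.
\begin{enumerate}
\item It accesses its first cell, and writes $i$ there if it finds $0$. Let $a$
be the content of that cell after the step.
\item It accesses its second cell, and marks it if it finds $0$. Otherwise, let
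$b$ be the content of that cell.
\item It marks the cell in which it saw the larger of $a$ and $b$.
\end{enumerate}
Each identifier is written at most once, so $a\neq b$ in Step~3. If a cell is
marked in Step~2, then it never holds an identifier, so nobody reaches Step~3.
The other cell has held an identifier, so it is never marked in Step~2 either. If
no cell is marked in Step~2, all processes that reach Step~3 pick the same cell.
Hence the protocol is safe. Its write complexity is at most $2$.
\end{exa}

\section{Identical Processes}\label{sec:identical}

In this section the processes share their program, and we put no bound on the
number of their steps.

\subsection{A Linear Lower Bound}

A \emph{team} is a set of $k$ processes with the same program. Fix a safe and
solo-terminating protocol, together with some pairwise disjoint teams. Choose a
naming in which the members of each team use the $k$ different rotations.
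Processes outside the teams will never move.

A configuration is \emph{symmetric} if it is uniform with some value
$v\neq\star$ and the members of each team are in the same local state. Consider
such a configuration, a team in state $q$, and a transition $q\tr{v}{b}q'$ of its
program. The $k$ members are about to access $k$ different cells, all of which
hold $v$. They can therefore take this transition one after the other. We call
this a \emph{team step}. It leaves $b$ in every cell. If the configuration was
reachable, then safety gives $b\neq\star$, and the new configuration is symmetric
with value $b$.

A \emph{symmetric execution} is a sequence of team steps. It \emph{visits} the
values of its symmetric configurations, the first one included. The next lemma
says that each additional team yields an additional value.

\begin{lem}\label{lem:visit}
Let $R$ be a set of $r$ teams. From every reachable symmetric configuration,
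there is a symmetric execution that uses only teams of $R$ and visits at least
$r+1$ distinct values.
\end{lem}
\begin{proof}
We use induction on $r$. For $r=0$, take the empty execution. Let $r\geq1$, pick
a team $\tau\in R$, and put $R'=R\setminus\{\tau\}$. Let $\gamma$ be a reachable
symmetric configuration with value $v$. By solo termination, a member of $\tau$
has a solo execution from $\gamma$ that marks a cell. Let its transitions be
\[
p_0\tr{a_1}{b_1}p_1\tr{a_2}{b_2}\cdots\tr{a_\ell}{b_\ell}p_\ell,
\qquad b_\ell=\star .
\]
In a solo execution from $\gamma$, each cell holds either $v$ or the last symbol
that this process left in it. Hence
\begin{equation}\label{eq:seen}
a_j\in\{v,b_1,\dots,b_{j-1}\}\qquad\text{for all }1\leq j\leq\ell .
\end{equation}

We now try to make the whole team $\tau$ take these transitions, in a symmetric
execution from $\gamma$. Suppose that it has taken the first $j-1$ of them, so
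that it is in state $p_{j-1}$, and let $\gamma_j$ be the current configuration.
Assume that some symmetric execution of the teams in $R'$, possibly empty, leads
from $\gamma_j$ to a configuration with value $a_j$. We then append it. It does
not change the state of $\tau$, so we can also append the team step of $\tau$
along $p_{j-1}\tr{a_j}{b_j}p_j$.

This cannot succeed for all $j\leq\ell$, because the last team step would mark
every cell. So for some $j$ we reach a configuration $\gamma_j$ from which no
symmetric execution of $R'$ visits $a_j$. The execution from $\gamma$ to
$\gamma_j$ has visited $v,b_1,\dots,b_{j-1}$, and hence has visited $a_j$
by~\eqref{eq:seen}. By the induction hypothesis, some symmetric execution of $R'$
from $\gamma_j$ visits $r$ distinct values. None of them is $a_j$. The
concatenation of the two executions visits at least $r+1$ values.
\end{proof}

\begin{thm}\label{thm:teams}
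If a safe and solo-terminating protocol has $r$ pairwise disjoint teams, then
$m\geq r+2$. In particular, every solution in which all processes run the same
program has
\[
m\geq\lfloor n/k\rfloor+2 .
\]
\end{thm}
\begin{proof}
The initial configuration is symmetric. By Lemma~\ref{lem:visit}, some symmetric
execution visits $r+1$ values, and none of them is $\star$. The second statement
follows with Lemma~\ref{lem:solo}.
\end{proof}

Different teams may run different programs. A protocol with $d$ distinct programs
has at least $(n-d(k-1))/k$ disjoint teams. For two cells, the bound is thus
linear whenever $d\leq(1-\varepsilon)n$ for a fixed $\varepsilon>0$.

\subsection{A Protocol with $n+1$ Symbols}

Let $\Sigma=\{0,1,\dots,n\}$, where $n$ plays the role of the mark $\star$. Each
process makes a sequence of \emph{attempts}, and each attempt has a \emph{target}
cell. An attempt consists of $k$ steps:
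\begin{enumerate}
\item the process \emph{resets} to $0$ each of the $k-1$ cells other than the
target, one at a time;
\item it then \emph{increments} the content of the target.
\end{enumerate}
At each step, with probability $1/2$, the process instead leaves the cell
unchanged and \emph{abandons} the attempt. The step that completes or abandons an
attempt also draws the next target uniformly at random. The first target is the
cell with private name $0$. As always, a process halts when it finds or writes
the mark.

\begin{thm}\label{thm:upper}
For all $n$ and $k$, this protocol is a solution. It has $n+1$ symbols, and all
processes run the same finite-state program.
\end{thm}
\begin{proof}
We start with safety. Suppose that two cells $A$ and $B$ hold $n$ at the end of a
finite execution. Let $t_A$ and $t_B$ be the last steps that change $A$,
respectively $B$, from $0$ to $1$. We may assume that $t_A<t_B$. From $t_A$ on,
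the cell $A$ is non-zero. From $t_B$ on, the cell $B$ goes from $0$ to $n$ without
being reset, so it is incremented $n$ times after $t_A$.

Each of these increments completes an attempt with target $B$. An earlier step of
that attempt left $0$ in $A$, and this step must precede $t_A$. So we have $n$
attempts that begin before $t_A$ and end after $t_A$. The attempts of one process
do not overlap, so these belong to $n$ distinct processes. None of them belongs to
the process that takes step $t_A$, since that step is an increment and ends its
attempt. This requires $n+1$ processes, a contradiction.

For termination, fix a cell $A$ and start from any reachable unmarked
configuration. Call the outcome of a step \emph{good} if the current attempt is
abandoned exactly when its target is not $A$, and if the new target, when one is
drawn, is $A$. Whatever happened before, the outcome of a step is good with
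probability at least $1/(2k)$.

As long as all outcomes are good, $A$ is never reset. Moreover, each process
abandons at most one attempt, at its first step, and then increments $A$ once
every $k$ steps. A process that takes $s$ steps thus increments $A$ at least
$(s-k)/k$ times. Over $2nk$ steps in total this gives at least $n$ increments, so
$A$ is marked by then. Under any scheduler, each block of $2nk$ steps therefore
marks a cell with conditional probability at least $(2k)^{-2nk}$, and a cell is
eventually marked with probability one.
\end{proof}

This argument only gives an exponential bound on the expected running time.
Together with Theorem~\ref{thm:teams}, it determines the order of the alphabet.

\begin{cor}
For every fixed $k$, the least number of symbols in a solution with identical
processes is $\Theta(n)$. For $k=2$, it lies between $\lfloor n/2\rfloor+2$ and
$n+1$.
\end{cor}

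\section{Distinct Processes: A Bound in Terms of Writes}\label{sec:distinct}

We now allow arbitrary programs, so there may be no team at all. For the whole
section, fix a safe and solo-terminating protocol of write complexity at most
$T$, where $T\geq1$. Put
\[
L=2T,\qquad K=k(L+1)^2,\qquad C=\lceil 72K\ln K\rceil ,
\]
and assume, towards a contradiction, that $n\geq4Cm$.

We proceed in three stages. We first build a \emph{script}, which describes
batches of $C$ processes acting on a single abstract cell. We then choose a naming
that spreads every batch almost evenly over the $k$ cells. Finally we carry out
the script, dropping a few processes along the way to make up for the unevenness.
The script does not depend on the naming, which is what allows the naming to be
chosen afterwards.

\subsection{Scripts}

Let $i$ be a process, $q$ one of its local states, and $v\in\Sigma_\circ$. A
\emph{reaction} of $i$ at $(q,v)$ is a finite sequence of consecutive transitions
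of $P_i$ from $q$ that all find $v$, such that the last one is a write and the
others are reads. Whenever a reaction exists, we fix one. Its \emph{output} is the
symbol that it writes, and its \emph{position} is the private name of the cell on
which it writes. None of this depends on the naming.

The script is built in \emph{rounds}. Between two rounds, it keeps the following
data:
\begin{itemize}
\item a \emph{scripted state} $s_i$ for every process $i$, at first its initial
state;
\item a \emph{path} of distinct symbols $v_0=0,v_1,\dots,v_h$ in $\Sigma_\circ$,
with disjoint sets of processes $B_1,\dots,B_h$, where $B_j$ is attached to the
edge from $v_{j-1}$ to $v_j$; at first $h=0$;
\item a set of \emph{resting} processes, at first empty;
\item a \emph{phase} number $\varphi$, at first $1$.
\end{itemize}
A process is \emph{free} if it is neither resting nor in one of $B_1,\dots,B_h$.
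A round consists of three operations.
\begin{enumerate}
\item[(S1)] If fewer than $Cm$ processes are free, increase $\varphi$ by one and
make all resting processes free.
\item[(S2)] Give each free process $i$ a \emph{type}. The type is $\bot$ if $i$
has already been discharged $T$ times in (S3), or if it has no reaction at
$(s_i,v_h)$. Otherwise it is the output of that reaction. Choose a set $B$ of $C$
free processes of the same type $w$. This set is the \emph{batch} of the round.
\item[(S3)] If $w\in\{\star,\bot\}$, stop. Otherwise, if $w$ is not on the path,
append $w$ to the path and attach $B$ to the new edge. In the remaining case,
$w=v_j$ for some $j<h$, and we say that $B_{j+1},\dots,B_h,B$ form a
\emph{cycle}. Every member $i$ of these batches is then \emph{discharged}: $s_i$
is replaced by the last state of the reaction with which $i$ joined its batch,
and $i$ becomes resting. The path is cut back to $v_0,\dots,v_j$.
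\end{enumerate}
Batches of different rounds are regarded as different, even when they have the
same members.

\begin{lem}\label{lem:script}
The script is well defined and stops after finitely many rounds. Moreover:
\begin{enumerate}
\item every process belongs to at most $T+1$ batches;
\item the successive discharges of a process occur in strictly increasing phases;
\item $\varphi\leq L$ at all times.
\end{enumerate}
\end{lem}
\begin{proof}
The path has at most $m-2$ edges, so its batches contain fewer than $Cm$
processes. Since $n\geq4Cm$, at least $Cm$ processes are free after (S1). An
output differs from $v_h$, so there are at most $m$ types, and the batch in (S2)
exists.

A process that has been discharged $T$ times has type $\bot$, so it is never
discharged again. There are thus at most $nT$ discharges in total. Every round but
the last either discharges some processes or lengthens the path, so the script
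stops. A process joins a new batch only after being discharged from the previous
one, which gives~(1). It then rests until the next phase, which gives~(2).

When $\varphi$ is increased, fewer than $Cm$ processes are free and fewer than
$Cm$ are on the path. So more than $n-2Cm\geq n/2$ processes are resting, and each
of them was discharged in the phase that ends. Hence $\varphi$ is increased fewer
than $2T$ times, which gives~(3).
\end{proof}

\subsection{Choosing the Naming}

We give every process $i$ a rotation $\rho_i\in\Z_k$ and a \emph{rank}
$\lambda_i\in\{1,\dots,L+1\}$. The rank says for how many phases we will keep the
process in step with the script. A member $i$ of a batch $B$ is \emph{aimed at}
the cell $p+\rho_i$, where $p$ is the position of the reaction with which it
joined $B$. If $B$ has type $\bot$, we take $p=0$. For $c\in\Z_k$ and
$1\leq\psi\leq L+1$, let
\[
N(B,c,\psi)=\bigl|\{i\in B \mid i\text{ is aimed at }c
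\text{ and }\lambda_i\geq\psi\}\bigr| .
\]

We use two standard facts, for which we refer to~\cite{MU05}. The \emph{Chernoff
bound} states that a binomial variable $X$ of mean $\mu$ satisfies
$\Pr(|X-\mu|\geq\eta\mu)\leq2\exp(-\eta^2\mu/3)$ for $0<\eta<1$. The \emph{Local
Lemma}~\cite{EL75} concerns finitely many events, each of probability at most
$\pi$ and each mutually independent of all but at most $d$ of the others, where
$d\geq1$. It states that if $4\pi d\leq1$, then with positive probability none of
the events occurs.

\begin{lem}\label{lem:balance}
There are rotations, ranks and integers $t_1,\dots,t_L$ such that, for every batch
$B$, every cell $c$ and every $1\leq\psi\leq L$,
\[
1\leq N(B,c,L+1)\leq N(B,c,\psi+1)\leq t_\psi\leq N(B,c,\psi).
\]
\end{lem}
\begin{proof}
Draw the pairs $(\rho_i,\lambda_i)$ independently and uniformly. The script does
not depend on them. So $N(B,c,\psi)$ is binomial with mean
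\[
\mu_\psi=(L+2-\psi)\,g,\qquad\text{where } g=\frac{C}{k(L+1)} .
\]
We have $g\leq\mu_\psi\leq(L+1)g$. The Chernoff bound with $\eta=g/(2\mu_\psi)$
gives
\[
\Pr\Bigl(|N(B,c,\psi)-\mu_\psi|\geq\frac g2\Bigr)
\leq2\exp\Bigl(-\frac{g^2}{12\mu_\psi}\Bigr)
\leq2\exp\Bigl(-\frac{C}{12K}\Bigr)\leq2K^{-6}.
\]

Call $B$ \emph{bad} if such a deviation occurs for some $c$ and some
$1\leq\psi\leq L+1$. Since $2k(L+1)\leq K$, this has probability at most
$\pi=K^{-5}$. The event depends only on the draws of the members of $B$. By
Lemma~\ref{lem:script}(1), $B$ shares a member with at most $d=CT$ other batches,
and $CT\leq73K^3$. As $K\geq18$, we get $4\pi d\leq292K^{-2}<1$. By the Local
Lemma, some choice of rotations and ranks makes no batch bad.

For this choice, put $t_\psi=\lfloor\mu_\psi-g/2\rfloor$. Since
$\mu_{\psi+1}=\mu_\psi-g$, we have
\[
N(B,c,\psi+1)<\mu_\psi-g/2<N(B,c,\psi),
\]
which gives the last two inequalities of the statement. The second holds by
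definition, and the first follows from $N(B,c,L+1)>g/2$.
\end{proof}

\subsection{From the Script to an Execution}

Fix rotations and ranks as in Lemma~\ref{lem:balance}, and use the naming
$\nu_i(j)=j+\rho_i$. The basic move is the following. Suppose that the
configuration is uniform with value $v\neq\star$. Suppose also that we have $k$
processes, aimed at the $k$ different cells, each ready to perform a reaction
that finds $v$ and has output $w$. We first let all of them perform their reads,
during which every cell still holds $v$. We then let them perform their writes,
which go to different cells. The configuration is now uniform with value $w$. We
say that these processes \emph{traverse} the edge from $v$ to $w$.

Consider an execution and a moment between two rounds of the script. A process
$i$ is \emph{on script} if, at the end of the execution, it is in state $s_i$ and
has made as many writes as it has had discharges. It is \emph{protected} if it has
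never been discharged, or if its rank is greater than the phase of its last
discharge. By Lemma~\ref{lem:script}(3), processes of rank $L+1$ are always
protected.

\begin{lem}\label{lem:simulate}
Before each round of the script, there is an execution from the initial
configuration at the end of which:
\begin{enumerate}
\item[(I1)] the configuration is uniform with value $v_h$;
\item[(I2)] each batch on the path has $k$ designated members, its
\emph{pioneers}, which have rank $L+1$ and are aimed at different cells; each of
them was on script, has then performed its reaction, and has not moved since;
\item[(I3)] every protected process that is not a pioneer is on script.
\end{enumerate}
\end{lem}
\begin{proof}
Before the first round, take the empty execution. Assume that the invariant holds
before a round that is not the last. Let $B$ be the batch of this round, $w$ its
type, and $\varphi$ the phase after (S1). By Lemma~\ref{lem:balance}, for each
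cell there is a member of $B$ of rank $L+1$ aimed at it. These $k$ members were
free, so they are on script by (I3). We make them the pioneers of $B$ and let them
traverse the edge from $v_h$ to $w$. If $w$ is appended to the path, the invariant
holds again.

Otherwise $w=v_j$, and $B_{j+1},\dots,B_h,B$ form a cycle. The pioneers have
traversed each edge of this cycle once, and all cells hold $v_j$. Consider the
members of the cycle that have rank at least $\varphi$. By
Lemma~\ref{lem:script}(2), their earlier discharges took place in phases smaller
than $\varphi$, so they are protected. Those that are not pioneers are therefore
on script, and ready to perform the reactions with which they joined their
batches.

For each batch $B'$ of the cycle and each cell $c$, select $t_\varphi$ members of
$B'$ that are aimed at $c$ and have rank at least $\varphi$, including all those of
rank at least $\varphi+1$. This is possible because
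$N(B',c,\varphi+1)\leq t_\varphi\leq N(B',c,\varphi)$. The selection contains the
pioneer aimed at $c$, and $t_\varphi-1$ further processes. We go round the cycle
$t_\varphi-1$ more times. Each time we traverse the edge of $B'$, we use for each
cell one selected member of $B'$ that has not been used yet.

At the end, all cells hold $v_j$, which is (I1) for the shortened path. After the
discharge, the members of the cycle are no longer pioneers, and the protected ones
among them are those of rank at least $\varphi+1$. Each of these has performed its
reaction exactly once, so it is on script. No process outside the cycle has moved
or changed status. Hence (I2) and (I3) hold as well.
\end{proof}

It remains to look at the round in which the script stops.

\begin{thm}\label{thm:writes}
Every safe and solo-terminating protocol of write complexity at most $T$, where
$T\geq1$, satisfies
\[
m>\frac{n}{4\lceil72K\ln K\rceil},\qquad\text{where }K=k(2T+1)^2 .
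\]
In particular, $m=\Omega\bigl(n/(kT^2\log(kT))\bigr)$ for every solution of write
complexity at most $T$.
\end{thm}
\begin{proof}
Suppose that $n\geq4Cm$, as above. Let $B$ be the batch of the last round, and
take the execution that Lemma~\ref{lem:simulate} provides before this round. It
ends in an unmarked configuration that is uniform with value $v_h$. By
Lemma~\ref{lem:balance} and (I3), for each cell there is a member of $B$ that is
aimed at it and is on script.

If $B$ has type $\star$, these $k$ processes can traverse the edge from $v_h$ to
$\star$. This marks every cell and contradicts safety.

If $B$ has type $\bot$, let $i$ be one of these processes. By solo termination, it
has a solo execution that marks a cell. Up to its first write, this execution is
a reaction at $(s_i,v_h)$. So the type of $i$ is $\bot$ because $i$ has been
discharged $T$ times. Being on script, it has already made $T$ writes, and its
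solo execution contains one more. This contradicts the bound on the write
complexity.

Hence $n<4Cm$. The last statement follows with Lemma~\ref{lem:solo}.
\end{proof}

Comparing with Example~\ref{exa:rabin}, we obtain the following.

\begin{cor}
Let $k=2$. For every fixed $T\geq2$, the least number of symbols in a
deterministic solution of write complexity at most $T$ is $\Theta(n)$. If
$2\leq T\leq n^{o(1)}$, it is $n^{1-o(1)}$.
\end{cor}

Read in the other direction, Theorem~\ref{thm:writes} says that a small alphabet
forces long executions. For fixed $k$, a solution with $m$ symbols has an
execution in which some process makes $\Omega\bigl(\sqrt{n/(m\log n)}\bigr)$
writes.

\section{Balanced Executions and Their Limits}

Call an execution \emph{balanced} if, at every moment, the numbers of writes made
on any two cells differ by at most one. Team steps and traversals both produce
balanced executions. Thus both of our lower bounds refute safety by a balanced
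execution that marks every cell. One may hope that a more careful choice of such
an execution would remove the dependence on $T$ from Theorem~\ref{thm:writes}.
This is not the case.

\begin{prop}\label{prop:limit}
Let $k=2$. For every $n$, there is a deterministic terminating protocol over
$\{0,1,\star\}$ such that, under every naming, no balanced execution from the
initial configuration marks a cell.
\end{prop}
\begin{proof}
List the vectors of $\Z_2^n$ as $x^1,\dots,x^{2^n}$. Process $i$ goes through the
stages $\theta=1,\dots,2^n$. In stage $\theta$, it flips the bit in the cell with
private name $x^\theta_i$ exactly $(n+1)^\theta$ times. After the last stage, it
marks a cell. This protocol is deterministic and terminating.

With two cells, every naming consists of rotations $\rho_i$. Let $\theta$ be such
that $x^\theta_i+\rho_i=0$ for all $i$. In stage $\theta$, every process writes on
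cell $0$. Consider the first moment at which some process completes this stage.
Cell $0$ has then been written at least $(n+1)^\theta$ times. All writes on cell
$1$ so far belong to earlier stages, so their number is at most
\[
n\sum_{1\leq\theta'<\theta}(n+1)^{\theta'}=(n+1)^\theta-(n+1).
\]
The difference is at least $2$. So in a balanced execution no process completes
stage $\theta$, and no cell is marked.
\end{proof}

This protocol is not safe for large $n$, by Rabin's lower bound, but balanced
executions do not reveal it. A proof for the unrestricted case must therefore
allow one cell to run ahead of the others.

\section*{Conclusion}

We have shown that choice coordination with a fixed number of cells needs an
alphabet of linear size in two settings: when the processes are identical and
terminate with probability one, and when they are distinct and write a bounded
number of times. For two cells, both bounds are tight up to a constant factor.
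The second also gives $n^{1-o(1)}$ symbols for every protocol with $n^{o(1)}$
writes per process.

We leave open whether a deterministic protocol can use many writes to get by with
$o(n)$ symbols. Proposition~\ref{prop:limit} shows that a negative answer would
need executions of a different kind. A first step would be to improve the factor
$T^2$ in Theorem~\ref{thm:writes}, which comes from giving up a fraction of about
$1/\sqrt C$ of the processes in each of $2T$ phases. For identical processes, the
two bounds differ by a factor of about $k$, and it would be interesting to know
how the optimal alphabet depends on the number of cells.

\end{document}
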